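\documentclass[11pt]{amsart}

\title{A short proof of simplicial triviality for band semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dt}[1]{\textsf{#1}}
\newcommand{\defeq}{:=}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tp}{\otimes}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\dif}{\delta}
\newcommand{\face}{\partial}
\newcommand{\cyc}{\mathbf{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\et}{\mathbf{x}}
\newcommand{\al}{\alpha}
\newcommand{\subchain}[2]{x_{#1}\otimes\cdots\otimes x_{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
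\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Gourdeau and White that $\ell^1(S)$ is simplicially trivial for every band $S$. After extending the order on the structure semilattice of $S$ to a total order, we write down one operator $s$ on the Hochschild chain complex such that $I-ds-sd$ is nilpotent in each positive degree. This yields an explicit formula for cobounding any cocycle. Their description of the cyclic cohomology of $\ell^1(S)$ then follows by a standard diagram chase.
\end{abstract}

\maketitle

\section{Introduction}

A band is a semigroup in which every element is idempotent. The simplicial cohomology of the convolution algebra $\ell^1(S)$ was determined by Choi when $S$ is a commutative band~\cite{Ch1} or a normal band~\cite{Ch2}, and by Choi, Gourdeau and White~\cite{CGW} for all bands. The purpose of this paper is to give a simpler proof of the two main results of~\cite{CGW} (Theorems 7.4 and 7.2 there). For an arbitrary band~$S$, these are:
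\begin{itemize}
\item[--] $\HH^n(\ell^1(S))=0$ for every $n\geq 1$ (Theorem~\ref{t:simplicial});
\item[--] $\HC^n(\ell^1(S))=0$ for odd $n$, while for even $n$ the natural map from bounded traces on $\ell^1(S)$ to $\HC^n(\ell^1(S))$ is an isomorphism (Theorem~\ref{t:cyclic}).
\end{itemize}

The argument of~\cite{CGW}, which is the only earlier one we know of for general bands, starts with cyclic cocycles. These are normalized first on each rectangular component of $S$, and then on tensors having an entry of least degree in the structure semilattice. Most of the work goes into tensors with no such entry, which are handled by nested inductions on left-blocks, height and descent. A separate calculation establishes exactness of the bar complex, so that the Connes--Tsygan sequence can be used to reach simplicial cohomology.

Our starting point is to extend the order on the structure semilattice to a \emph{total} order. Every tensor then has entries of least degree, and we split the first of them into two factors. This is a contracting homotopy up to error terms, and in each error term either the least degree is smaller, or it is the same and fewer entries lie above it. Since $n+1$ elements generate a semilattice with fewer than $2^{n+1}$ elements, the error vanishes after a number of iterations depending only on~$n$. The calculation uses no cyclic symmetry, and it treats the Hochschild complex and the bar complex together. The only results we quote are the structure theorem for bands, the existence of total extensions of partial orders, and the elementary identities \eqref{eq:standard} below.

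\begin{rem}
Several ingredients are borrowed. The splitting $a\mapsto ae\tp ea$ of a rectangular band is taken from \cite[\S3.1]{CGW}. The strategy of iterating a homotopy that works modulo lower terms also comes from that paper; see also \cite{GW}. Counting the tensor factors outside an ideal is a device familiar from proofs of excision \cite{Wod,GG}, and working along a chain of ideals is standard for finite semigroups \cite{Nico}. Finitely generated semilattices are the source of uniform bounds in \cite{Ch1,Ch2}. What is new here is the weight of Definition~\ref{d:weight} and the homotopy adapted to it, which replace the successive reductions of \cite[\S\S3--6]{CGW}.
\end{rem}

\section{Notation and preliminaries}

\subsection{Cohomology}

Throughout, $S$ is a band, and its elements are identified with point masses in $\ell^1(S)$. For $n\geq 0$ let $\cC_n\defeq\ell^1(S)^{\ptp (n+1)}=\ell^1(S^{n+1})$. By an \dt{elementary tensor} we mean a basis vector $\et=\subchain{0}{n}$ with all $x_i\in S$. Any bounded assignment of values on elementary tensors extends uniquely to a bounded linear map on $\cC_n$.

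For $n\geq 1$ the \dt{face maps} $\cC_n\to\cC_{n-1}$ are
\begin{align*}
\face_i\et &= x_0\tp\cdots\tp x_ix_{i+1}\tp\cdots\tp x_n \qquad (0\leq i<n),\\
\face_n\et &= x_nx_0\tp\subchain{1}{n-1},
\end{align*}
and the \dt{Hochschild boundary} and \dt{bar boundary} are, respectively,
\[ d=\sum_{i=0}^{n}(-1)^i\face_i \qquad\text{and}\qquad d'=\sum_{i=0}^{n-1}(-1)^i\face_i . \]
On $\cC_n$ we also have the operators $\cyc\et=(-1)^n x_n\tp\subchain{0}{n-1}$ and $N=I+\cyc+\dots+\cyc^n$.

The space $\cC^n$ of \dt{$n$-cochains} is the Banach dual of $\cC_n$, and $\cC^{-1}\defeq 0$. (A cochain $\phi$ corresponds to the cochain $T(a_1,\dots,a_n)(a_0)=\phi(a_0\tp\cdots\tp a_n)$ in the notation of \cite{CGW}.) We write $\dif$ and $\dif'$ for the adjoints of $d$ and $d'$, and keep the letters $\cyc$ and $N$ for the adjoints of $\cyc$ and~$N$. On cochains these satisfy
\begin{equation}\label{eq:standard}
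\dif^2=0,\qquad (\dif')^2=0,\qquad (I-\cyc)\dif=\dif'(I-\cyc),\qquad \dif N=N\dif',
\end{equation}
as they do for any algebra \cite[\S1.1 and Lemma~2.1.1]{Lo}. Since $\cyc^{n+1}=I$ on $\cC^n$, decomposing into eigenspaces of $\cyc$ gives
\begin{equation}\label{eq:rows}
\ker(I-\cyc)=\ran N,\qquad \ker N=\ran(I-\cyc).
\end{equation}

The \dt{simplicial cohomology} $\HH^*(\ell^1(S))$ is the cohomology of $(\cC^*,\dif)$. Cochains fixed by $\cyc$ are called \dt{cyclic}. They form a subcomplex, whose cohomology is the \dt{cyclic cohomology} $\HC^*(\ell^1(S))$.

A \dt{trace} is a bounded functional $\tau$ on $\ell^1(S)$ with $\tau(ab)=\tau(ba)$; equivalently, it is a $0$-cocycle. Define $\tau^{(n)}\in\cC^n$ by $\tau^{(n)}(\et)=\tau(x_0\cdots x_n)$. Then
\begin{equation}\label{eq:trace}
\cyc\tau^{(n)}=(-1)^n\tau^{(n)}
\qquad\text{and}\qquad
\tau^{(n)}\circ\face_i=\tau^{(n+1)}\quad(0\leq i\leq n+1),
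\end{equation}
so $\tau^{(n)}$ is a cyclic cocycle when $n$ is even.

\subsection{Band semigroups}

A \dt{semilattice} is a commutative band, and a \dt{rectangular band} is a band satisfying the identity $abc=ac$. We use the classical structure theorem of Clifford and McLean in the following form.

\begin{thm}[see {\cite[\S4.4]{Ho}}]
There are a semilattice $L$ and a surjective homomorphism $S\to L$, $a\mapsto[a]$, whose fibres $R_\al$ $(\al\in L)$ are rectangular bands.
\end{thm}

We call $[a]$ the \dt{degree} of $a$. The relation $\al\preceq\beta\Leftrightarrow\al\beta=\al$ is a partial order on~$L$, and by Szpilrajn's theorem~\cite{Sz} every partial order extends to a total order. Fix such an extension $\leq$. \emph{All comparisons of degrees will refer to this total order.} Since $\al\beta\preceq\al$ and $\al\beta\preceq\beta$, we have
\begin{equation}\label{eq:order}
[ab]\leq\min\{[a],[b]\}\qquad(a,b\in S).
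\end{equation}

Fix also an element $e_\al$ in each $R_\al$, and put
\[ \rho(a)\defeq ae_\al\tp e_\al a\qquad(a\in R_\al). \]
Both factors lie in $R_\al$. For $a,b\in R_\al$ and $e=e_\al$, the rectangular identity gives
\begin{equation}\label{eq:rho}
(ae)(ea)=a \qquad\text{and}\qquad ae\tp eab=\rho(ab)=abe\tp eb .
\end{equation}

\section{A homotopy with nilpotent error}\label{s:homotopy}

\subsection{The weight of a tensor}

\begin{dfn}\label{d:weight}
Let $\et=\subchain{0}{n}$ be an elementary tensor, and let $\mu(\et)\defeq\min_i\,[x_i]$. An entry of $\et$ is \dt{low} if its degree is $\mu(\et)$, and \dt{high} otherwise. Let $\nu(\et)$ be the number of high entries. The \dt{weight} of $\et$ is the pair $(\mu(\et),\nu(\et))$, and weights are ordered lexicographically.
\end{dfn}

For $n\geq1$, let $J_\et$ be the set of those $i\in\{0,\dots,n\}$ for which $x_i$ and $x_{i+1}$ are both low, where $x_{n+1}$ means~$x_0$.

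\begin{lem}\label{l:faces}
If $i\in J_\et$, then $\face_i\et$ has the same weight as $\et$. If $i\notin J_\et$, then $\face_i\et$ has strictly smaller weight.
\end{lem}

\begin{proof}
The face map replaces two entries $a,b$ by $ab$, so by \eqref{eq:order} it does not increase~$\mu$. If $a$ and $b$ are both low, then $[ab]=\mu(\et)$, and neither $\mu$ nor $\nu$ changes.

Suppose they are not both low. We may assume that $\mu$ is unchanged. If both are high, then two high entries are replaced by a single entry. If exactly one is high, then $ab$ is low by \eqref{eq:order}. In either case $\nu$ decreases.
\end{proof}

Accordingly we write $d=d_{=}+d_{<}$, where
\[ d_{=}\et\defeq\sum_{i\in J_\et}(-1)^i\face_i\et,
\qquad d_{<}\et\defeq\sum_{i\notin J_\et}(-1)^i\face_i\et . \]
Omitting the index $i=n$ gives the corresponding decomposition $d'=d'_{=}+d'_{<}$.

\subsection{Splitting the first low entry}

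For $n\geq 0$ and an elementary tensor $\et\in\cC_n$, let $p=p(\et)$ be the least index such that $x_p$ is low. Put
\begin{equation}\label{eq:s}
\sigma\et\defeq\subchain{0}{p-1}\tp\rho(x_p)\tp\subchain{p+1}{n},
\qquad s\et\defeq(-1)^p\sigma\et .
\end{equation}
This defines a contraction $s:\cC_n\to\cC_{n+1}$. The tensor $\sigma\et$ has the same weight as $\et$, because one low entry has been replaced by two.

\begin{lem}\label{l:homotopy}
Let $n\geq1$. Then $d_{=}s+sd_{=}=I$ and $d'_{=}s+sd'_{=}=I$ on $\cC_n$.
\end{lem}

\begin{proof}
Fix an elementary tensor $\et\in\cC_n$, and write $p=p(\et)$ and $e=e_{\mu(\et)}$. Every $i\in J_\et$ satisfies $i\geq p$, and so
\[ J_{\sigma\et}=\{p\}\sqcup\{i+1 : i\in J_\et\}. \]
By \eqref{eq:rho} we have $\face_p\sigma\et=\et$. We claim that
\begin{equation}\label{eq:pair}
p(\face_i\et)=p \quad\text{and}\quad \face_{i+1}\sigma\et=\sigma\face_i\et \qquad(i\in J_\et).
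\end{equation}
The face $\face_i$ merges two low entries into one low entry, and there are three cases.
\begin{itemize}
\item[--] If $p<i<n$, the merging takes place to the right of $x_p$, and the claim is immediate.
\item[--] If $p=i<n$, the first low entry of $\face_i\et$ is $x_px_{p+1}$, in position~$p$. In positions $p$ and $p+1$ the two tensors in \eqref{eq:pair} have $x_pe\tp ex_px_{p+1}$ and $\rho(x_px_{p+1})$ respectively. These are equal by \eqref{eq:rho}, and the other entries coincide.
\item[--] If $i=n$, then $x_0$ is low, so $p=0<n$. The first low entry of $\face_n\et$ is $x_nx_0$, again in position~$0$. In positions $0$ and $1$ the two tensors have $x_nx_0e\tp ex_0$ and $\rho(x_nx_0)$ respectively. These are equal by \eqref{eq:rho}, and both are followed by $\subchain{1}{n-1}$.
\end{itemize}
It follows that
\[ d_{=}s\et
=\et+\sum_{i\in J_\et}(-1)^{p+i+1}\face_{i+1}\sigma\et
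=\et-\sum_{i\in J_\et}(-1)^{i}s\face_i\et
=\et-sd_{=}\et . \]
Omitting $i=n$ from both sums gives the identity for $d'_{=}$.
\end{proof}

\begin{prop}\label{p:nilpotent}
Let $n\geq1$ and $m=(n+1)2^{n+1}$. Then on $\cC_n$ we have
\[ (I-ds-sd)^m=0 \qquad\text{and}\qquad (I-d's-sd')^m=0 . \]
\end{prop}

\begin{proof}
Let $Q=I-ds-sd$. By Lemma~\ref{l:homotopy}, $Q=-(d_{<}s+sd_{<})$. Since $\sigma$ preserves weight, Lemma~\ref{l:faces} shows that $Q$ sends each elementary tensor to a finite linear combination of elementary tensors of strictly smaller weight.

Fix $\et=\subchain{0}{n}$, and let $F$ be the subsemilattice of $L$ generated by $[x_0],\dots,[x_n]$, so that $|F|<2^{n+1}$. The face maps and $\sigma$ preserve the property of having all degrees in~$F$. Hence every elementary tensor occurring in $\et,Q\et,Q^2\et,\dots$ has its weight in $F\times\{0,\dots,n\}$, a set with fewer than $m$ elements. Each application of $Q$ strictly lowers the largest weight that occurs, so $Q^m\et=0$. As $Q$ is bounded, $Q^m=0$ on $\cC_n$. The proof for $d'$ is identical.
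\end{proof}

\section{The cohomology groups}

\begin{thm}\label{t:simplicial}
Let $S$ be a band and let $n\geq1$. Then $\HH^n(\ell^1(S))=0$. Explicitly, if $\phi\in\cC^n$ and $\dif\phi=0$, then $\phi=\dif\psi$, where
\begin{equation}\label{eq:primitive}
\psi=\sum_{k=0}^{m-1}\phi\circ(I-sd)^k\circ s\in\cC^{n-1},\qquad m=(n+1)2^{n+1}.
\end{equation}
Likewise, every $\phi\in\cC^n$ with $\dif'\phi=0$ lies in $\dif'(\cC^{n-1})$.
\end{thm}

\begin{proof}
Put $\phi_k=\phi\circ(I-ds-sd)^k$. If $\phi_k$ is a cocycle, then $\phi_k\circ d=0$, and so
\[ \phi_{k+1}=\phi_k\circ(I-sd)=\phi_k-\dif(\phi_k\circ s), \]
which is again a cocycle. This identity therefore holds for all $k\geq0$. We have $\phi_0=\phi$, and $\phi_m=0$ by Proposition~\ref{p:nilpotent}, so summing over $0\leq k<m$ gives $\phi=\dif\psi$. For the last assertion, replace $d$ and $\dif$ by $d'$ and~$\dif'$.
\end{proof}

The passage to cyclic cohomology is the usual diagram chase behind the Connes--Tsygan sequence (see \cite{He} or \cite[\S2.2]{Lo}). We write it out, since this also identifies the cohomology classes.

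\begin{thm}\label{t:cyclic}
Let $S$ be a band and let $n\geq0$. If $n$ is odd, then $\HC^n(\ell^1(S))=0$. If $n$ is even, then $\tau\mapsto[\tau^{(n)}]$ is an isomorphism from the space of traces on $\ell^1(S)$ onto $\HC^n(\ell^1(S))$.
\end{thm}

\begin{proof}
We show by induction on $n$ that every cyclic $n$-cocycle $\phi$ has the form $\tau^{(n)}+\dif\eta$, where $\eta$ is cyclic, $\tau$ is a trace, and $\tau=0$ if $n$ is odd. For $n=0$ this is the definition of a trace. For $n=1$ it follows from Theorem~\ref{t:simplicial}, as all $0$-cochains are cyclic.

Let $n\geq2$. By Theorem~\ref{t:simplicial} we may write $\phi=\dif\psi$. Then $\dif'(I-\cyc)\psi=(I-\cyc)\phi=0$, so the same theorem gives $\chi\in\cC^{n-2}$ with
\[ (I-\cyc)\psi=\dif'\chi . \]
Now $\dif N\chi=N\dif'\chi=N(I-\cyc)\psi=0$, so $N\chi$ is a cyclic $(n-2)$-cocycle. Using the inductive hypothesis and \eqref{eq:rows}, and rescaling the trace, we write
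\[ N\chi=2(n-1)\tau^{(n-2)}+\dif N\omega , \]
where $\omega\in\cC^{n-3}$, and $\tau=0$ if $n$ is odd. The identities
\begin{gather*}
N\tau^{(n-2)}=(n-1)\tau^{(n-2)},\qquad \dif\tau^{(n-1)}=\tau^{(n)},\\
2\dif'\tau^{(n-2)}=2\tau^{(n-1)}=(I-\cyc)\tau^{(n-1)}
\end{gather*}
follow from \eqref{eq:trace} when $n$ is even, and are trivial when $n$ is odd. Thus $N$ annihilates $\chi-2\tau^{(n-2)}-\dif'\omega$, and by \eqref{eq:rows} there is $\theta\in\cC^{n-2}$ with
\[ \chi=2\tau^{(n-2)}+\dif'\omega+(I-\cyc)\theta . \]
Applying $\dif'$ gives $(I-\cyc)\psi=(I-\cyc)(\tau^{(n-1)}+\dif\theta)$. Hence $\eta\defeq\psi-\tau^{(n-1)}-\dif\theta$ is cyclic, and $\dif\eta=\phi-\tau^{(n)}$. This completes the induction.

It remains to prove injectivity for even $n$, which is clear for $n=0$. For $n\geq2$ we argue as in \cite[proof of Theorem~7.4]{CGW}. Suppose $\tau^{(n)}=\dif\eta$ with $\eta$ cyclic, and let $a\in S$. Since $n-1$ is odd, $\cyc(a^{\tp n})=-a^{\tp n}$, and so $\eta(a^{\tp n})=0$. But $d(a^{\tp(n+1)})=a^{\tp n}$, whence $\tau(a)=\tau^{(n)}(a^{\tp(n+1)})=\eta(a^{\tp n})=0$. Thus $\tau=0$.
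\end{proof}

\section{Conclusion}

It is noted in \cite[\S8]{CGW} that the methods used there do not provide a reasonable formula for cobounding general simplicial cocycles in high degrees, even for semilattices. Equation~\eqref{eq:primitive} is such a formula for every band. Since $\norm{s}\leq1$ and $\norm{I-sd}\leq n+2$ on $\cC_n$, it gives the bound $\norm{\psi}\leq(n+2)^m\norm{\phi}$, which does not depend on~$S$. We have made no attempt to optimize~$m$.

The rectangular bands entered Section~\ref{s:homotopy} only through \eqref{eq:rho}, which says that $\rho$ is an $\ell^1(R_\al)$-bimodule map and a right inverse to multiplication on $\ell^1(R_\al)$. About products of elements from different components we used nothing beyond their degrees. This is why general bands require no more work here than normal ones.

\end{document}
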